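\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\K}{\overline{\mathbb{Q}}}

\begin{document}

\title{Closed $C^*$-Relations on Infinitely Many Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loring proved that a closed $C^*$-relation on finitely many generators is
the zero set of one element of the free pro-$C^*$-algebra, and that its
universal algebra is a quotient of the free one. We prove both conclusions
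for every closed relation on countably many generators, after adjoining
countably many generators that are determined by the given ones. The
relation then becomes a system of quadratic equations.

No new generators are needed exactly when the free algebra maps onto the
universal algebra, and this happens whenever the latter is a
$\sigma$-$C^*$-algebra. The proof shows that all quotients by closed ideals
of the free pro-$C^*$-algebra on countably many generators are complete.

Examples show that finitely many new generators do not always suffice, and
that these results fail on every uncountable set.
\end{abstract}

\maketitle

\section{Introduction}

A relation may involve infinitely many elements of a $C^*$-algebra without
bounding any of them. Two examples are
\[
0\leq x_1\leq x_2\leq\cdots
\]
and
\[
\|x_mx_n-x_nx_m\|\leq 2^{-m-n}\qquad(m,n\geq1).
\]
Both are preserved by bounded products, so they are \emph{closed}
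$C^*$-relations in the sense of Loring \cite{Loring}. Both can also be
rewritten as one equation $g=0$ by using functional calculus and summing a
series. We ask whether every closed relation has such a description.

A closed relation $\R$ on a set $\X$ has a universal pro-$C^*$-algebra $U$,
which receives a canonical map from the free pro-$C^*$-algebra
$\F\langle\X\rangle$. The main theorem of \cite[\S 6]{Loring} says that if
$\X$ is finite then $U$ is a $\sigma$-$C^*$-algebra, the canonical map is a
quotient map, and $\R$ is given by one equation $g=0$ with $g$ in
$\F\langle\X\rangle$. It connects the relations of Phillips
\cite{PhillipsApplications} with the noncommutative continuous functions of
Hadwin, Kaonga and Mathes \cite{HKM}. Its proof lifts elements along an
inverse sequence of $C^*$-algebras. When $\X$ is infinite,
$\F\langle\X\rangle$ is not metrizable and there is no such sequence.
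Moreover, a quotient of a nonmetrizable pro-$C^*$-algebra can be incomplete
\cite{ElHartiLukacs}.

Suppose $\X$ is countable. We show that the quotients of
$\F\langle\X\rangle$ by closed ideals are nevertheless complete
(Theorem~\ref{thm:Tietze}). We deduce that the second and third of Loring's
conclusions are equivalent, and that the first implies them
(Theorem~\ref{thm:zeroSets}). This contains the finite case. Our main
result, Theorem~\ref{thm:main}, applies to all closed relations on $\X$.
There are always countably many further elements of $U$ whose addition to
the generators turns $\R$ into a system of $*$-polynomial equations of
degree at most two. For the enlarged set $\X'$ we get
\[
U\cong\F\langle\X'\rangle/I\cong
\mathrm{pro}C^*\langle\X'\mid g=0\rangle .
\]

The theorem cannot be improved in the number of old or new generators.
There is a nontrivial closed relation on a countable set on which no nonzero
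element of the free algebra vanishes, and for which finitely many new
generators are not enough (Theorem~\ref{thm:counterexample}). On each
uncountable set there is a closed relation that cannot be reduced to one
equation, however many generators are added
(Theorem~\ref{thm:uncountable}).

Several ideas come from elsewhere. Presenting a separable $C^*$-algebra by
the multiplication table of a countable subalgebra, along with norm bounds,
goes back to Blackadar \cite[Example 1.3(b)]{Blackadar}; see also
\cite[Lemma 7.3]{LoringShulman}. Adjoining inverses to turn open conditions
into equations is the Rabinowitsch trick. The topological models for our
results are due to Schr\"oder, who proved that continuous functions extend
from zero sets of quasi-normal qcb-spaces \cite{SchroederTietze}, although
such spaces need not be regular \cite{SchroederRegular}. That work suggested
Theorem~\ref{thm:Tietze}, Proposition~\ref{prop:unions} and
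Theorem~\ref{thm:counterexample}. Our proofs do not depend on it.

\section{Closed Relations and Zero Sets}\label{sec:prelim}

We recall what we need from \cite{Loring} and
\cite[\S 1]{PhillipsInverse}. In this section $\X$ is any set. A
\emph{tuple} is a family $a=(a_x)_{x\in\X}$ in some $C^*$-algebra, and
$C^*(a)$ is the $C^*$-algebra it generates. A family of tuples $a^\lambda$
is \emph{bounded} if $\sup_\lambda\|a^\lambda_x\|<\infty$ for each $x$.

\begin{defn}
A \emph{$C^*$-relation} on $\X$ is a class $\R$ of tuples that contains the
tuple in $\{0\}$, is preserved by $*$-homomorphisms and finite products, and
contains $a$ whenever it contains the image of $a$ under an injective
$*$-homomorphism. It is \emph{closed} if it is preserved by products of
bounded families.
\end{defn}

\begin{notation}
Let $\N=\{1,2,\ldots\}$. A \emph{bound} is a function $l:\X\to\N$, and a
\emph{finite bound} is a function from a finite subset of $\X$ to $\N$. For
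$s$ of either kind, $\cS_s$ is the relation
\[
\|a_x\|\leq s(x)\qquad(x\in\operatorname{dom}s).
\]
The field of algebraic numbers is $\K$, and $P$ is the set of noncommutative
$*$-polynomials in $\X$ over $\K$ with zero constant term. We write
$\tilde A$ for $A$ with a new unit adjoined. For real $t$ we put
\[
\theta(t)=\min(t_+,1)=\tfrac12\left(|t|-|t-1|+1\right).
\]
\end{notation}

If $\R$ is closed then $\R\cap\cS_l$ has a universal $C^*$-algebra $U_l$. We
call
\[
U=\varprojlim U_l
\]
the \emph{universal algebra} of $\R$ and denote its generators by
$\iota(x)$. The function $\iota$ is \emph{ubiquitous}: for each
$C^*$-algebra $A$, composition with $\iota$ is a bijection from the
continuous $*$-homomorphisms $U\to A$ to the tuples of $\R$ in $A$. This
property determines $U$ \cite[\S 6]{Loring}.

For $u\in U$ and $a\in\R$, let $u(a)$ be the image of $u$ under the
homomorphism corresponding to $a$. Then $\varphi(u(a))=u(\varphi(a))$ for
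every $*$-homomorphism $\varphi$. We evaluate elements of $\tilde U$ in the
same way. For $\T\subseteq\R$ put
\[
\|u\|_\T=\sup_{a\in\T}\|u(a)\|\in[0,\infty].
\]
The norm of the image of $u$ in $U_l$ is $\|u\|_{\R\cap\cS_l}$, and $P$ has
dense image in $U$.

When $\R$ consists of all tuples we write $\F=\F\langle\X\rangle$ and $F_l$
for $U$ and $U_l$. In general there is a canonical map
$\bar\iota:\F\to U$, and we often suppress it from the notation. The
elements of $\F$ with $\|g\|=\sup_l\|g\|_{\cS_l}$ finite form a
$C^*$-algebra $\F_b$.

\begin{defn}
For $G\subseteq\F$, the \emph{zero set} $\Z(G)$ is the class of tuples at
which all elements of $G$ vanish. For a class $\T$ of tuples, put
\[
I(\T)=\{g\in\F:\|g\|_\T=0\},\qquad J(\T)=I(\T)\cap\F_b .
\]
\end{defn}

Zero sets are closed relations. The universal algebra of $\Z(g)$ is
$\mathrm{pro}C^*\langle\X\mid g=0\rangle$. By uniqueness of $C^*$-norms, the
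quotient norm on $\F_b/J(\T)$ is $\|\cdot\|_\T$.

\begin{lem}\label{lem:ideals}
Let $I$ be a closed ideal of $\F$. Then $I$ and $I\cap\F_b$ have the same
image $I_l$ in $F_l$, and this is a closed ideal. The universal
$C^*$-algebra of $\Z(I)\cap\cS_l$ is $F_l/I_l$, and $I(\Z(I))=I$.
\end{lem}

\begin{proof}
Let $I_l$ be the closure of the image of $I$. As $I$ is closed, it consists
of those $g$ whose image lies in $I_l$ for all $l$. So $I$ is self-adjoint
and stable under functional calculus by functions vanishing at $0$.
Truncating self-adjoint elements shows that $I\cap\F_b$ has the same image
as $I$. This image is closed because $I\cap\F_b$ is a $C^*$-algebra.

A tuple in $\cS_l$ is in $\Z(I)$ exactly when the associated map on $F_l$
kills $I_l$. In particular the generating tuple of $F_l/I_l$ is in $\Z(I)$
for each $l$, which gives the last assertion.
\end{proof}

Taking $I=\F$ shows that $\F_b$ maps onto each $F_l$, and so onto each
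$U_l$.

\begin{lem}\label{lem:continuity}
Let $g\in\F$.
\begin{enumerate}
\item If a bounded sequence of tuples $a^{(n)}$ in one $C^*$-algebra
converges in each entry to $a$, then $g(a^{(n)})\to g(a)$.
\item There is a countable $\Y\subseteq\X$ such that $g(a)=g(a')$ whenever
$a$ and $a'$ are tuples in the same $C^*$-algebra that agree on $\Y$.
\end{enumerate}
\end{lem}

\begin{proof}
On each $\cS_l$, the element $g$ is a uniform limit of polynomials. This
gives (1). For (2), choose a polynomial $p_n$ within $1/n$ of $g$ on the
tuples whose entries all have norm at most $n$. Let $\Y$ be the set of
variables occurring in the $p_n$. The claim holds if the entries of $a$ and
$a'$ are uniformly bounded. In general, replace $a_x$ and $a'_x$ by $0$ when
either has norm greater than $n$, and apply (1).
\end{proof}

\section{Bounding Finitely Many Generators}

From here through Section~\ref{sec:counter}, $\X$ is countable. Fix finite
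sets $\X_1\subseteq\X_2\subseteq\cdots$ with union $\X$, and write $l|m$ for
the restriction of a bound $l$ to $\X_m$. There are only countably many
finite bounds. The next lemma lets us use them as a substitute for
metrizability.

\begin{lem}\label{lem:local}
Let $\R$ be closed, with universal algebra $U$. For each $u\in U$ and each
bound $l$,
\[
\|u\|_{\R\cap\cS_l}=\inf_m\|u\|_{\R\cap\cS_{l|m}} .
\]
\end{lem}

\begin{proof}
The left side is clearly at most the right. Let $c$ be less than the
infimum. Choose $a^{(m)}\in\R\cap\cS_{l|m}$, in a $C^*$-algebra $A_m$, with
$\|u(a^{(m)})\|>c$. For each $x$ we have $\|a^{(m)}_x\|\leq l(x)$ for all
but finitely many $m$. The family is therefore bounded, and its product is
in $\R$. The image $a$ of this product in $\prod A_m/\bigoplus A_m$ lies in
$\R\cap\cS_l$, and
\[
\|u(a)\|=\limsup_m\|u(a^{(m)})\|\geq c.\qedhere
\]
\end{proof}

Enumerate $P$ as $w_1,w_2,\ldots$, and for a finite bound $s$ define
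\begin{equation}\label{eq:hs}
h_s=\sum_{x\in\operatorname{dom}s}\ \sum_{k=1}^\infty
2^{-k}\,\theta\left(w_k^*\left(x^*x-s(x)^2\right)w_k\right)\in\F_b .
\end{equation}
Suppose $a$ is a tuple in a unital $C^*$-algebra $A$, and $\omega$ is a
state on $A$ with GNS representation $\pi$ and cyclic vector $\xi$. Let
$a^\omega$ be the restriction of $\pi(a)$ to the closure of
$\pi(C^*(1,a))\xi$. It satisfies every $C^*$-relation that $a$ does.

\begin{lem}\label{lem:hs}
If $\omega(h_s(a))=0$ then $a^\omega\in\cS_s$. Moreover $\Z(h_s)=\cS_s$.
\end{lem}

\begin{proof}
If $y$ is self-adjoint and $\omega(\theta(y))=0$, then the distribution of
$y$ is supported in $(-\infty,0]$, so $\omega(y)\leq0$. Thus
$\omega(h_s(a))=0$ implies
\[
\|a^\omega_xw_k(a^\omega)\xi\|\leq s(x)\|w_k(a^\omega)\xi\|
\]
for all $k$ and all $x\in\operatorname{dom}s$. The vectors
$w_k(a^\omega)\xi$ are dense in the essential subspace of $C^*(a^\omega)$,
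so $a^\omega\in\cS_s$. Using all states we get $\Z(h_s)\subseteq\cS_s$.
Conversely, each term of \eqref{eq:hs} vanishes on $\cS_s$.
\end{proof}

\begin{lem}\label{lem:separable}
Every subset of $\F$ has a countable dense subset. Every closed ideal $I$ of
$\F$ contains a positive contraction $h$ whose image is strictly positive in
$I_l$ for all $l$. For such an $h$ we have $\Z(h)=\Z(I)$.
\end{lem}

\begin{proof}
Consider the countably many sets
\[
\{g\in\F:\|g-p\|_{\cS_s}<1/n\},
\]
where $p\in P$, $s$ is a finite bound and $n\in\N$. By
Lemma~\ref{lem:local}, every neighborhood of an element $g$ includes one of
these sets that contains $g$. Given $G\subseteq\F$, choose a point of $G$ in
each of the sets that meets $G$. The chosen points are dense in $G$.

Let $g_1,g_2,\ldots$ be dense among the positive contractions of
$I\cap\F_b$, and put $h=\sum2^{-k}g_k$. By Lemma~\ref{lem:ideals} the images
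of the $g_k$ are dense among the positive contractions of $I_l$. So no state
of $I_l$ vanishes on $h$. Finally, a homomorphism on $F_l$ that kills a
strictly positive element of $I_l$ kills $I_l$.
\end{proof}

\section{Quotients of the Free Pro-$C^*$-Algebra}

We will construct lifts by a sequence of corrections inside the
$C^*$-algebra $\F_b$. First we check that its ideals reflect intersections
of zero sets.

\begin{lem}\label{lem:sum}
If $\Z_1$ and $\Z_2$ are zero sets then
$J(\Z_1\cap\Z_2)=J(\Z_1)+J(\Z_2)$.
\end{lem}

\begin{proof}
One inclusion is obvious. Let $g\in J(\Z_1\cap\Z_2)$. Choose $h_i$ for
$I(\Z_i)$ as in Lemma~\ref{lem:separable}, and let $h=h_1+h_2$. By
Lemma~\ref{lem:ideals}, $I(\Z_1\cap\Z_2)$ is the closure of
$I(\Z_1)+I(\Z_2)$. Its image in $F_l$ is $I(\Z_1)_l+I(\Z_2)_l$, in which $h$
is strictly positive. With $f_n(t)=\theta(nt-1)$, we conclude that
$gf_n(h)\to g$ in $\F$.

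The function $d_n(t)=\left((f_n(t)-f_{n-1}(t))/t\right)^{1/2}$ vanishes near
$0$. Put
\[
m_{i,N}=\sum_{n=1}^Nd_n(h)h_id_n(h)\in J(\Z_i).
\]
These increase with $N$, and $m_{1,N}+m_{2,N}=f_N(h)$. For $N'>N$ we
therefore have $0\leq m_{i,N'}-m_{i,N}\leq1-f_N(h)$, and so
\[
\|g(m_{i,N'}-m_{i,N})\|_{\cS_l}^2\leq\|g(1-f_N(h))g^*\|_{\cS_l}.
\]
The right side tends to $0$. Hence $gm_{i,N}$ converges in $\F$ to some
$g_i\in I(\Z_i)$. We have $\|g_i\|\leq\|g\|$ and $g_1+g_2=g$.
\end{proof}

\begin{lem}\label{lem:glue}
Let $\Z,\T_1,\ldots,\T_n$ be zero sets and let
$g,g',v_1,\ldots,v_n\in\F_b$. Suppose
\[
\|g-v_i\|_{\T_i}<\epsilon_i\quad\mbox{and}\quad
\|g'-v_i\|_{\Z\cap\T_i}<\epsilon_i\qquad(1\leq i\leq n).
\]
Then some $g''\in\F_b$ agrees with $g'$ on $\Z$ and satisfies
$\|g''-v_i\|_{\T_i}<\epsilon_i$ for all $i$.
\end{lem}

\begin{proof}
Let $e$ run through an approximate unit of positive contractions for $J(\Z)$
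that asymptotically commutes with each element of $\F_b$ \cite{Arveson}. The
element $g''=g'(1-e)+ge$ agrees with $g'$ on $\Z$. Fix $i$. By
Lemma~\ref{lem:sum} we can write
\[
g'-v_i=c+j+j'
\]
with $\|c\|<\epsilon_i$, $j\in J(\Z)$ and $j'\in J(\T_i)$. As
$\|j(1-e)\|\to0$, the difference between $g''-v_i$ and
\[
(1-e)^{1/2}c(1-e)^{1/2}+e^{1/2}(g-v_i)e^{1/2}
\]
tends to $0$ in $\|\cdot\|_{\T_i}$. The displayed element is a compression
of $\operatorname{diag}(c,g-v_i)$, so its seminorm is at most
$\max(\|c\|,\|g-v_i\|_{\T_i})<\epsilon_i$. Any sufficiently large $e$ works
for all $i$.
\end{proof}

\begin{thm}\label{thm:Tietze}
Suppose $\X$ is countable and $I$ is a closed ideal of $\F\langle\X\rangle$.
Let $U$ be the universal algebra of $\R=\Z(I)$. Then $\bar\iota$ induces an
isomorphism of topological $*$-algebras
\[
\F\langle\X\rangle/I\cong U.
\]
In particular $\F\langle\X\rangle/I$ is complete.
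\end{thm}

\begin{proof}
By Lemma~\ref{lem:ideals}, the kernel of $\bar\iota$ is $I$ and
\[
\|\bar\iota(g)\|_{\R\cap\cS_l}=\inf_{j\in I}\|g+j\|_{\cS_l}.
\]
So $\F/I\to U$ is a homeomorphism onto its image. It remains to lift a given
$u\in U$.

List the pairs $(\T_i,\epsilon_i)$, with $\T_i=\cS_s$ for a finite bound $s$
and $1/\epsilon_i\in\N$, for which there exists $v_i\in\F_b$ with
\[
\|u-v_i\|_{\R\cap\T_i}<\epsilon_i .
\]
Fix such $v_i$. Since $\F_b$ maps onto $U_l$, Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:cover}
\mbox{for all $l$ and $\epsilon>0$ there is $i$ with $\cS_l\subseteq\T_i$
and $\epsilon_i<\epsilon$.}
\end{equation}

We claim that for each $n$ there is $g_n\in\F_b$ with
\begin{equation}\label{eq:finite}
\|g_n-v_i\|_{\R\cap\T_i}<2\epsilon_i\qquad(i\leq n).
\end{equation}
To see this, temporarily reorder the first $n$ indices so that
$\epsilon_1\geq\cdots\geq\epsilon_n$. The element $v_1$ satisfies the first
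inequality. Suppose $g$ satisfies those with $i<k$. Comparison with $u$
shows
\[
\|v_k-v_i\|_{\R\cap\T_k\cap\T_i}<\epsilon_k+\epsilon_i\leq2\epsilon_i
\qquad(i<k).
\]
Apply Lemma~\ref{lem:glue} with $\Z=\R\cap\T_k$, $g'=v_k$ and the zero sets
$\R\cap\T_i$ for $i<k$. The result satisfies the inequalities with
$i\leq k$. This proves the claim.

Next we choose $G_n\in\F_b$, agreeing with $g_n$ on $\R$, so that
\begin{equation}\label{eq:Cauchy}
\|G_n-G_i\|_{\T_i}<4\epsilon_i\qquad(i\leq n).
\end{equation}
Take $G_1=g_1$. Given $G_1,\ldots,G_n$, we know from \eqref{eq:finite} that
\[
\|g_{n+1}-G_i\|_{\R\cap\T_i}=\|g_{n+1}-g_i\|_{\R\cap\T_i}<4\epsilon_i
\qquad(i\leq n).
\]
Lemma~\ref{lem:glue}, with $\Z=\R$, $g=G_n$, $g'=g_{n+1}$ and $G_i$ in place
of $v_i$, supplies $G_{n+1}$.

By \eqref{eq:cover} and \eqref{eq:Cauchy}, the sequence $G_n$ is Cauchy in
$\F$. Let $G$ be its limit. Since $\|G_n-u\|_{\R\cap\T_i}<3\epsilon_i$ for
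$n\geq i$, another use of \eqref{eq:cover} gives $\bar\iota(G)=u$.
\end{proof}

\section{Closed Relations on a Countable Set}

A closed relation on a countable set can always be described by
invertibility conditions.

\begin{prop}\label{prop:invertible}
If $\R$ is closed then there are positive elements $k_1,k_2,\ldots$ of
$1+\F_b$ such that a tuple $a$ in $A$ belongs to $\R$ if and only if each
$k_i(a)$ is invertible in $\tilde A$. They can be taken of the form
\begin{equation}\label{eq:k}
k=h_s+\theta(1-p^*p)\qquad(p\in P).
\end{equation}
\end{prop}

\begin{proof}
Use all elements \eqref{eq:k} for which $\|p\|_{\R\cap\cS_s}<1$.

Suppose $a\in\R$ and $k(a)$ is not invertible. Some state $\omega$ on
$\tilde A$ vanishes on $k(a)$, and hence on both summands. By
Lemma~\ref{lem:hs}, $a^\omega\in\R\cap\cS_s$. But then the value of $\omega$
on the second summand is at least $1-\|p(a^\omega)\|^2>0$, a contradiction.

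Suppose $a\notin\R$, and choose $l$ with $a\in\cS_l$. Evaluation at $a$ does
not kill the kernel of $F_l\to U_l$. Scaling and approximating an element of
this kernel, we find $p\in P$ with
\[
\|p\|_{\R\cap\cS_l}<1<\|p(a)\|.
\]
By Lemma~\ref{lem:local}, $\|p\|_{\R\cap\cS_s}<1$ for some $s=l|m$. The
corresponding $k$ is on our list. As $h_s(a)=0$ and $\|p(a)\|>1$, the
element $k(a)$ is not invertible.
\end{proof}

The $k_i$ are invertible in every $\tilde U_l$, so they have inverses in
$1+U$.

We also need a way to recognize zero sets. A tuple of operators is
\emph{irreducible} if it generates a nonzero $C^*$-algebra that acts
irreducibly.

\begin{prop}\label{prop:unions}
Suppose $\R$ is closed and $\Z_1,\Z_2,\ldots$ are zero sets contained in
$\R$. If each irreducible tuple in $\R$ lies in some $\Z_j$, then $\R$ is a
zero set.
\end{prop}

\begin{proof}
For each finite bound $s$ choose, by Lemma~\ref{lem:separable}, a countable
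subset of $J(\R\cap\cS_s)$ that is dense for the topology of $\F$. List all
the resulting pairs $(c,\cS_s)$ as $(c_i,\T_i)$. They have the following
property.
\begin{quote}
$(*)$ If $g\in\F_b$ and $\|g\|_{\R\cap\cS_l}<\epsilon$, then there is $i$
with $\cS_l\subseteq\T_i$ and $\|g-c_i\|_{\cS_l}<\epsilon$.
\end{quote}
Indeed, by Lemma~\ref{lem:local} the distance from $g$ to
$J(\R\cap\cS_{l|m})$ is less than $\epsilon$ for some $m$.

Fix $a\notin\R$. We must find $E\in I(\R)$ with $E(a)\neq0$. If
$a\in\cS_l$, there is $g\in J(\R\cap\cS_l)$ with $\|g(a)\|=3$. By $(*)$ we
may number the pairs so that $a\in\T_1$ and $\|c_1(a)\|>2$.

By Lemma~\ref{lem:sum}, $c_i$ lies in the ideal $J(\Z_j)+J(\T_i)$ for all
$i$ and $j$. Using approximate units, we can therefore choose positive
contractions $e_j\in J(\Z_j)$ recursively so that
\begin{equation}\label{eq:products}
\|c_ie_{m+1}\cdots e_{j-1}(1-e_j)\|_{\T_i}<2^{-j}
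\qquad(i\leq j,\ 0\leq m<j).
\end{equation}
Here an empty product is $1$. Put $E_j=e_1\cdots e_j$.

Let $l$ be any bound. The elements $E_jE_j^*$ decrease, so their norms in
$U_l$ decrease to some $\delta$. On the weak-$*$ compact set of positive
contractive functionals on $U_l$, the function
$\omega\mapsto\lim_j\omega(E_jE_j^*)$ is affine and at most $\delta$. It
equals $\delta$ exactly on the intersection of the nonempty, decreasing,
compact sets $\{\omega:\omega(E_jE_j^*)\geq\delta\}$. This intersection is
thus a nonempty closed face, and so contains $0$ or a pure state. By
hypothesis every irreducible representation of $U_l$ kills some $E_j$. Hence
$\delta=0$, that is, $\|E_j\|_{\R\cap\cS_l}\to0$.

Given $\epsilon>0$, property $(*)$ now provides $m$ and $i$ with
$\cS_l\subseteq\T_i$ and $\|E_m-c_i\|_{\cS_l}<\epsilon$. For $j>m$ we get
\[
\|E_j-c_ie_{m+1}\cdots e_j\|_{\cS_l}<\epsilon .
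\]
By \eqref{eq:products}, the sequence $c_ie_{m+1}\cdots e_j$ is Cauchy for
$\|\cdot\|_{\cS_l}$. As $l$ and $\epsilon$ were arbitrary, $E_j$ converges in
$\F$, and its limit $E$ vanishes on $\R$. Summing \eqref{eq:products} with
$i=1$ and $m=0$ gives $\|c_1(a)-c_1(a)E(a)\|\leq1$. So $E(a)\neq0$.
\end{proof}

\begin{thm}\label{thm:zeroSets}
Let $\R$ be a closed $C^*$-relation on a countable set $\X$, with universal
algebra $U$. The following are equivalent:
\begin{enumerate}
\item $\R=\Z(g)$ for a single positive contraction $g$ in
$\F\langle\X\rangle$;
\item $\R$ is a zero set;
\item $\bar\iota:\F\langle\X\rangle\to U$ is onto;
\item $\bar\iota$ induces a topological isomorphism
$\F\langle\X\rangle/\ker\bar\iota\cong U$;
\item there are countably many zero sets contained in $\R$ that together
contain all the irreducible tuples in $\R$.
\end{enumerate}
These conditions hold whenever $U$ is a $\sigma$-$C^*$-algebra.
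\end{thm}

\begin{proof}
Lemma~\ref{lem:separable} shows that (1) and (2) are equivalent, and
Proposition~\ref{prop:unions} does the same for (2) and (5).
Theorem~\ref{thm:Tietze} shows that (2) implies (4), which implies (3).

Assume (3), and let $k_i$ be as in Proposition~\ref{prop:invertible}. Lift
the inverse of $k_i$ in $1+U$ to $g_i\in1+\F$. The elements $k_ig_i-1$ of
$\F$ vanish on $\R$. If they all vanish at $a$, then the self-adjoint
elements $k_i(a)$ are invertible, so $a\in\R$. This proves (2).

Finally, suppose the topology of $U$ is given by $C^*$-seminorms
$q_1\leq q_2\leq\cdots$. Choose bounds with $l_j(x)\geq q_j(\iota(x))$. Each
continuous $C^*$-seminorm is dominated by some $q_j$, so $\R$ is the union
of the relations $\R\cap\cS_{l_j}$. Now $\R\cap\cS_l$ is always a zero set,
being defined by $J(\R\cap\cS_l)$ together with the elements $h_{l|m}$. So
(5) holds.
\end{proof}

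When $\X$ is finite the constant bounds are cofinal, so $U$ is a
$\sigma$-$C^*$-algebra and we recover Loring's theorem. To treat all closed
relations we allow redundant generators.

\begin{defn}
Let $\R$ and $\R'$ be $C^*$-relations on $\X$ and $\X'\supseteq\X$. We call
$\R'$ an \emph{expansion} of $\R$ if, in every $C^*$-algebra, restriction to
$\X$ is a bijection from the tuples of $\R'$ to the tuples of $\R$.
\end{defn}

This definition and the next lemma make no use of countability.

\begin{lem}\label{lem:expansion}
Let $\R$ be closed, with universal algebra $U$. The expansions of $\R$ to
$\X'$ are exactly the classes
\[
\R'=\{(u_y(a))_{y\in\X'}:a\in\R\},
\]
where $u_y\in U$ and $u_x=\iota(x)$ for $x\in\X$. Such an $\R'$ is closed,
and its universal algebra is $U$, with generators $u_y$.
\end{lem}

\begin{proof}
Given an expansion, extend the generating tuple of each $U_l$. Uniqueness
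implies that extension commutes with $*$-homomorphisms. So these extensions
are coherent, they define elements $u_y$ of $U$, and the extension of any
$a\in\R$ is $(u_y(a))$.

Conversely, evaluation commutes with $*$-homomorphisms, and therefore with
bounded products. So any class of the stated form is a closed relation and
an expansion of $\R$. The function $y\mapsto u_y$ is ubiquitous for it,
which identifies the universal algebra.
\end{proof}

\begin{thm}\label{thm:main}
A $C^*$-relation $\R$ on a countable set $\X$ is closed if and only if it
has an expansion $\R'$ to a countable set $\X'$ such that:
\begin{enumerate}
\item $\R'=\Z(\{p_1,p_2,\ldots\})$ for $*$-polynomials $p_j$ of degree at
most two with zero constant term;
\item bounded families in $\R$ extend to bounded families in $\R'$.
\end{enumerate}
In that case $\F\langle\X'\rangle$ maps onto the universal algebra $U$ of
$\R$, and
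\[
U\cong\F\langle\X'\rangle/I\cong\mathrm{pro}C^*\langle\X'\mid g=0\rangle,
\]
where $g=\sum_j2^{-j}\theta(p_j^*p_j)$ and $I$ is the closed ideal generated
by $g$.
\end{thm}

\begin{proof}
If (1) and (2) hold then $\R$ is closed, because $\R'$ is. Also
$\R'=\Z(g)=\Z(I)$, so the final assertions follow from
Lemma~\ref{lem:expansion} and Theorem~\ref{thm:Tietze}.

Now suppose $\R$ is closed, and take $k_i$ from
Proposition~\ref{prop:invertible}. Let $D$ be the smallest unital
$*$-subalgebra of $\tilde U$ over $\K$ that contains all $\iota(x)$, $k_i$
and $k_i^{-1}$, and contains the square root of each of its positive
elements. It is countable. The algebra $\K1+U$ has the same closure
properties, so $D=\K1\oplus D_0$ with $D_0=D\cap U$. Let $\X'$ consist of
$\X$ and new symbols $y_d$ for $d\in D_0$. Define $\R'$ by the equations
\[
x=y_{\iota(x)},\quad y_{d+d'}=y_d+y_{d'},\quad y_{\alpha d}=\alpha y_d,\quad
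y_{dd'}=y_dy_{d'},\quad y_{d^*}=y_d^*,
\]
for $x\in\X$, $d,d'\in D_0$ and $\alpha\in\K$.

A solution in $A$ amounts to a $\K$-linear $*$-homomorphism $\pi:D_0\to A$,
and its restriction to $\X$ is $a=\pi\circ\iota$. Each $a\in\R$ extends to
the solution $\pi(d)=d(a)$. Since $\|d\|_{\R\cap\cS_l}<\infty$, this takes
bounded families to bounded families. We must show that there are no other
solutions.

Let $\pi$ be a solution, extended to a unital map $D\to\tilde A$, and let
$a=\pi\circ\iota$. A positive element $d$ of $D$ is the square of a positive
element of $D$. It follows that $\pi$ preserves order, and then that
$\pi(d^{1/2})=\pi(d)^{1/2}$. So on self-adjoint elements $\pi$ commutes with
the absolute value, and hence with $\theta$.

Let $k=h_s+\theta(1-p^*p)$ be one of the $k_i$. Form $k^{(N)}$ by keeping
only the first $N$ terms of each series in \eqref{eq:hs}. By the last
paragraph, the image of $k^{(N)}$ in $\tilde U$ lies in $D$, and $\pi$ sends
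it to $k^{(N)}(a)$. The inequalities
\[
0\leq k-k^{(N)}\leq2^{-N}|\operatorname{dom}s|
\]
are preserved both by $\pi$ and by evaluation at $a$. Therefore
$\pi(k)=k(a)$. As $k$ is invertible in $D$, the element $k(a)$ is
invertible. Proposition~\ref{prop:invertible} now tells us that $a\in\R$.

So $d(a)$ is defined for all $d\in D$. The set of $d$ with $\pi(d)=d(a)$ is
a unital $*$-subalgebra over $\K$ that contains the $\iota(x)$, $k_i$ and
$k_i^{-1}$ and is closed under square roots of positive elements. By
minimality it is $D$.
\end{proof}

\section{A Closed Relation Satisfying No Equation}\label{sec:counter}

Let $\X=\{x_1,x_2,\ldots\}$ and $\X_m=\{x_1,\ldots,x_m\}$. For $r\in\N$, let
$\eta_r$ be the element \eqref{eq:hs} of $\F\langle x\rangle$ for a single
variable $x$ with bound $r$. For $v$ in a nonzero unital $C^*$-algebra,
Lemma~\ref{lem:hs} gives two facts. If $\eta_r(v)$ is invertible then
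$\|v\|>r$. If it is not invertible then $\|v^\omega\|\leq r$ for some state
$\omega$.

In the following relation, an entry that barely passes this test forces the
next entry to be large.

\begin{defn}
A sequence $b\in\N^\N$ is a \emph{witness} for a tuple $a$ in a nonzero
unital $C^*$-algebra if
\[
\eta_{b_n}(a_n)\geq1/b_{n+1}\qquad(n\geq1).
\]
Let $\mathcal W$ be the class of tuples $a$ such that $\pi(a)$ has a witness
for every nonzero irreducible representation $\pi$ of $C^*(a)$.
\end{defn}

\begin{lem}\label{lem:W}
The class $\mathcal W$ is a closed $C^*$-relation. It contains every tuple
that has a witness. A nonzero tuple in $\mathcal W$ has no zero entry.
\end{lem}

\begin{proof}
A witness for $a$ satisfies $b_n<\|a_n\|$, which proves the last statement.
For $c\in C^*(a)$ and $b\in\N^\N$, consider the negative parts
\begin{equation}\label{eq:negative}
\left(c^*\left(\eta_{b_n}(a_n)-1/b_{n+1}\right)c\right)_-\in C^*(a).
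\end{equation}
If $\pi$ is a nonzero irreducible representation, then $b$ is a witness for
$\pi(a)$ exactly when $\pi$ kills all these elements. If $b$ is a witness
for $a$ they are all zero, so $a\in\mathcal W$.

The only axiom that is not immediate concerns products. Let $a$ be the
product of a bounded family in $\mathcal W$. Then $C^*(a)$ has a separating
family of irreducible representations $\pi_\mu$ with witnesses $b^\mu$. For
a finite sequence $t$, let $K_t$ be the intersection of the kernels of those
$\pi_\mu$ for which $b^\mu$ begins with $t$. (It is $C^*(a)$ if there are
none.) Then $K_\emptyset=0$. Since $b^\mu_n<\|a_n\|$, each $K_t$ is the
intersection of finitely many ideals $K_{t'}$, where $t'$ extends $t$ by one
term.

Let $\pi$ be a nonzero irreducible representation of $C^*(a)$. Its kernel is
prime, so we can choose $b$ term by term with
$K_{(b_1,\ldots,b_n)}\subseteq\ker\pi$ for all $n$. The element
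\eqref{eq:negative} lies in $K_{(b_1,\ldots,b_{n+1})}$. Hence $b$ is a
witness for $\pi(a)$.
\end{proof}

\begin{lem}\label{lem:corner}
Suppose $A$ is nonzero and unital, $c\in A$, $r\in\N$ and $\delta>0$. Then
$\eta_r(v)$ is invertible in $\mathbf M_2(A)$ for
\[
v=\left[\begin{array}{cc}c&\delta\\0&r+1\end{array}\right].
\]
\end{lem}

\begin{proof}
Otherwise, in some unital representation of $\mathbf M_2(A)$ there is a
nonzero projection $Q$ commuting with $v$ such that $\|vQ\|\leq r$. From
$v^*e_{22}=(r+1)e_{22}$ we get $v^*Qe_{22}=(r+1)Qe_{22}$, which forces
$Qe_{22}=0$. Then
\[
0=e_{22}Qv^*=e_{22}v^*Q=\delta e_{21}Q.
\]
So $e_{11}Q=0$ as well, and $Q=0$, a contradiction.
\end{proof}

\begin{thm}\label{thm:counterexample}
Let $U$ be the universal algebra of the closed relation $\mathcal W$.
\begin{enumerate}
\item No nonzero element of $\F\langle\X\rangle$ vanishes on $\mathcal W$.
\item No expansion of $\mathcal W$ by finitely many generators is a zero
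set. Equivalently, if $\X'\setminus\X$ is finite then no continuous
$*$-homomorphism $\F\langle\X'\rangle\to U$ extending $\iota$ is onto.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Suppose $g(a)\neq0$ for a tuple $a$ in $A$, which we may take to be
unital. We work in $A\otimes\mathbf M_2\otimes\mathbf M_2\otimes\cdots$ and
write $e^{(n)}_{ij}$ for the matrix units of the $n$th copy of
$\mathbf M_2$. Starting with $b_1=1$, we choose $v_n$ and $b_{n+1}$ so that
$\eta_{b_n}(v_n)\geq1/b_{n+1}$ and so that
\[
a^{(n)}=(v_1,\ldots,v_n,a_{n+1},a_{n+2},\ldots)
\]
satisfies $\|g(a^{(n)})\|>\|g(a)\|/2$. At step $n$ take
\[
v_n=a_ne^{(n)}_{11}+\delta e^{(n)}_{12}+(b_n+1)e^{(n)}_{22}.
\]
For $\delta=0$ the projection $e^{(n)}_{11}$ commutes with $a^{(n)}$ and
cuts out an isomorphic copy of $a^{(n-1)}$. Thus
$\|g(a^{(n)})\|\geq\|g(a^{(n-1)})\|$ in that case. By
Lemma~\ref{lem:continuity}, the required strict inequality holds for some
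$\delta>0$. Lemma~\ref{lem:corner} then lets us choose $b_{n+1}$.

The tuple $v=(v_1,v_2,\ldots)$ has a witness, so it is in $\mathcal W$. The
tuples $a^{(n)}$ form a bounded sequence converging to $v$ in each entry.
Therefore $\|g(v)\|\geq\|g(a)\|/2>0$.

(2) The two statements are equivalent by Lemma~\ref{lem:expansion} and
Theorem~\ref{thm:zeroSets}. Suppose an expansion by $u_1,\ldots,u_q\in U$ is
a zero set. By Lemma~\ref{lem:separable} it is $\Z(g)$ for some $g\geq0$.

Let $(M,\tau)$ be the hyperfinite $\mathrm{II}_1$ factor. In a unital copy
of $\mathbf M_d$ in $M$, with $d\geq2$, let $v_{r,d}$ be the nilpotent
weighted shift with weights $r+1,1/d,\ldots,1/d$. It has norm $r+1$ and
generates the simple algebra $\mathbf M_d$, so $\eta_r(v_{r,d})$ is
invertible. Also $\|v_{r,d}\|_2\to0$ as $d\to\infty$.

Using these elements, choose recursively a tuple $c$ in $M$ with a witness
$b$. Say $c\in\cS_l$. By Lemma~\ref{lem:local} there are $m\geq1$ and
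$L<\infty$ such that $\|u_j\|_{\mathcal W\cap\cS_{l|m}}\leq L$ for all $j$.
For a tuple $a$ in $M$, define
\[
\nu(a)=\inf\{\tau(g(a,z_1,\ldots,z_q)):z_j\in M,\ \|z_j\|\leq L\}.
\]
Taking $z_j=u_j(a)$ shows that $\nu$ vanishes on
$\mathcal W\cap\cS_{l|m}$. If a bounded sequence $a^{(n)}$ converges to $a$
in each entry for $\|\cdot\|_2$, then $\nu(a^{(n)})\to\nu(a)$. This is
because, on a bounded family of tuples, $g$ is a uniform limit of
polynomials and each polynomial is Lipschitz for $\|\cdot\|_2$.

Let $\nu_0=\nu(c_1,\ldots,c_m,0,0,\ldots)$. If $\nu_0$ were $0$, a
minimizing sequence would extend this tuple to a zero of $g$ in a tracial
ultrapower of $M$. The tuple would then be in $\mathcal W$, contrary to
Lemma~\ref{lem:W}. So $\nu_0>0$.

Keep $b_1,\ldots,b_{m+1}$. For $n=m+1,m+2,\ldots$ in turn, replace the zero
in position $n$ by $v_{b_n,d}$, with $d$ so large that $\nu$ stays above
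$\nu_0/2$. Then redefine $b_{n+1}$ so that
$\eta_{b_n}(v_{b_n,d})\geq1/b_{n+1}$. These tuples form a bounded sequence
that is eventually constant in each entry, so their limit $a$ has
$\nu(a)\geq\nu_0/2$. But $a$ has a witness and lies in $\cS_{l|m}$, so
$\nu(a)=0$. This is a contradiction.
\end{proof}

\section{Uncountably Many Generators}

For uncountable $\X$ there are commutative counterexamples. Let
$\Delta_l\subseteq\CC^\X$ be the polydisc determined by a bound $l$. Suppose
$C\subseteq\CC^\X\setminus\{0\}$ meets each $\Delta_l$ in a compact set. Let
$\R_C$ consist of the tuples $a$ for which $C^*(a)$ is commutative and
$\chi(a)\in C$ for every character $\chi$ of $C^*(a)$. By Gelfand theory,
$\R_C\cap\cS_l$ consists of the images of the coordinate functions under
$*$-homomorphisms defined on $C(C\cap\Delta_l)$. So $\R_C$ is closed, and
its universal algebra is $\varprojlim C(C\cap\Delta_l)$.

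Our first example is built on the set used in \cite[Problem 7.J]{Kelley} to
show that an uncountable product of lines is not a $k$-space.

\begin{thm}\label{thm:uncountable}
On every uncountable set $\X$ there are closed relations $\R_1$ and $\R_2$,
whose universal algebras are $\sigma$-$C^*$-algebras, such that:
\begin{enumerate}
\item $\R_1$ is not a zero set, while $\R_2$ is;
\item in neither case is $\bar\iota$ onto;
\item neither has an expansion that is the zero set of a single element.
\end{enumerate}
In particular, $\F\langle\X\rangle$ has an incomplete quotient by a closed
ideal.
\end{thm}

\begin{proof}
Fix $x_0\in\X$ and let $\Y=\X\setminus\{x_0\}$. Let $C_n$ be the compact set
of $t\in\CC^\X$ such that $t(x_0)=1$, $t(\Y)\subseteq\{0,n\}$, and $t$ has
at most $n$ zeros. Let $t_\infty$ be $1$ at $x_0$ and $0$ elsewhere. Put
\[
C=\bigcup_{n\geq1}C_n,\qquad C'=C\cup\{t_\infty\}.
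\]
Any bound $l$ is at most some $N$ on an infinite subset of $\Y$, and then
$\Delta_l$ misses $C_n$ for all $n>N$. So $\R_1=\R_C$ and $\R_2=\R_{C'}$ are
closed. Their universal algebras are the unrestricted products
$\prod_nC(C_n)$ and $\CC\times\prod_nC(C_n)$.

The set $C'\cup\{0\}$ is closed in $\CC^\X$. Indeed, if a limit point has a
nonzero coordinate in $\Y$, that coordinate is an integer $n$, and all
nearby points of $C'$ lie in $C_n$. For each $t$ outside $C'\cup\{0\}$ we
can thus find a finite $E\subseteq\X$ and $\epsilon>0$ such that
\[
\Big(\epsilon-\sum_{x\in E}(x-t(x))^*(x-t(x))\Big)_+
\]
vanishes on $C'\cup\{0\}$. It then lies in $\F$, and it does not vanish at
$t$. These elements and the commutators $[x,x']$ and $[x^*,x']$ have zero
set $\R_2$.

Let $g\in\F$. By Lemma~\ref{lem:continuity} it depends only on $x_0$ and on
some sequence of distinct $y_1,y_2,\ldots$ in $\Y$. Let $t_n\in C_n$ vanish
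exactly at $y_1,\ldots,y_n$. Form $t_n'$ from $t_n$ by setting the
coordinates outside $\{x_0,y_1,y_2,\ldots\}$ to zero. Since
$0\leq t'_n(y_j)\leq j$, the sequence $t'_n$ is bounded, and it converges to
$t_\infty$ in each entry. Hence
\[
g(t_n)=g(t'_n)\to g(t_\infty).
\]
So every $g$ that vanishes on $\R_1$ vanishes at $t_\infty\notin\R_1$, which
completes the proof of (1). Also no $g$ equals $(-1)^n$ on $C_n$ for all
$n$, which proves (2). By Lemma~\ref{lem:ideals}, $\F/I(\R_2)$ is
topologically isomorphic to the image of $\bar\iota$. This image is dense
and proper, so the quotient is incomplete.

Finally, an element $g$ of $\F\langle\X'\rangle$, with $\X'\supseteq\X$, is
independent of some $x\in\X$. So $\Z(g)$ contains a tuple with a nonnormal
entry at $x$ and zeros elsewhere. This proves (3).
\end{proof}

Allowing arbitrarily many equations does not restore
Theorem~\ref{thm:main} in general. Recall that a Tychonoff space is a
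\emph{$k_R$-space} if each real function that is continuous on compact sets
is continuous. It is a \emph{$\mu$-space} if each closed subset on which all
continuous real functions are bounded is compact.

\begin{prop}
There is a closed $C^*$-relation none of whose expansions is a zero set.
\end{prop}

\begin{proof}
Blasco \cite{Blasco} proved that if $T$ is a $k_R$-space then so is $\mu T$,
the smallest $\mu$-space between $T$ and $\beta T$. He also found a
$k_R$-space $T$ whose realcompactification $\upsilon T$ is not a
$k_R$-space. For this $T$, the space $\Omega=\mu T$ is a $k_R$-space and a
$\mu$-space, and $T\subseteq\Omega\subsetneq\upsilon T$. A point of
$\upsilon T\setminus\Omega$ gives a character $\chi$ of $C(\Omega)$ that is
not evaluation at a point of $\Omega$, but agrees with such an evaluation on
each countable set of functions \cite[Chapters 5 and 8]{GillmanJerison}.

Let $\X=C(\Omega)$, and let $C$ be the canonical copy of $\Omega$ in
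$\CC^\X$. Since $\Omega$ is a $\mu$-space, each $C\cap\Delta_l$ is compact.
Since it is a $k_R$-space, the universal algebra of $\R_C$ is $C(\Omega)$.

Suppose an expansion of $\R_C$, given by elements $u_y\in C(\Omega)$, equals
$\Z(G)$. On any countable set of coordinates, the scalar tuple $(\chi(u_y))$
agrees with a tuple of the expansion. By Lemma~\ref{lem:continuity} it is in
$\Z(G)$. Its restriction $(\chi(f))_{f\in\X}$ is then a nonzero scalar tuple
in $\R_C$. This makes $\chi$ a point evaluation, a contradiction.
\end{proof}

\end{document}
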